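\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\medskip\noindent{\bf - #1 -}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\Large\bf On Realistic Vacua of Continuous Flavour\\[2mm] Symmetries for Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

Minimal Flavour Violation~\cite{MFV,MLFV} treats the Yukawa couplings as spurions of the symmetry of the kinetic terms, and leaves their values unexplained. A natural next step is to identify them with the vacuum expectation values (vevs) of scalar fields and to ask whether an invariant potential can select the observed pattern. For quarks, the renormalisable potential of the Yukawa flavons gives vanishing or undetermined angles~\cite{AGMR}, and realistic vacua have been obtained by adding further multiplets~\cite{FN}.

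Majorana neutrinos looked more promising. With degenerate right-handed (RH) neutrinos the potential can select a maximal angle and a maximal Majorana phase~\cite{AGHM,AGHMR,AGIM}; these results are summarised in Ref.~\cite{Merlo}. The most symmetric setup is $U(3)_{\ell_L}\times U(3)_{E_R}\times O(3)_N$, with only two flavons. Its known vacua, however, have a single angle and two degenerate neutrinos.

Several ways out have been considered. Ref.~\cite{AGIM} adds perturbations of unspecified origin to the mass matrix, and finds neutrino masses around $0.1$~eV, now disfavoured by cosmology~\cite{DESI}. Refs.~\cite{AGHMR,Merlo} reduce $O(3)_N$ to $O(2)_N$, which splits the neutrino flavon in two. Ref.~\cite{DDFM} splits the charged lepton flavon instead, and appeals to higher-order corrections to lift the neutrino degeneracy. The role of non-renormalisable operators was left open in Ref.~\cite{AGHMR}. It is known that, as small corrections, they cannot reduce the symmetry of a vacuum whose only massless modes are Goldstone bosons~\cite{EFN}. On the other hand, one can fix a vacuum by brute force, squaring the fifteen invariants of Ref.~\cite{AGIM}, but this takes operators of dimension sixteen.

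Here the full symmetry and the two original flavons are kept, and the lowest dimension at which a realistic vacuum exists is determined. It is eight. Up to dimension six, whatever the couplings, every isolated local minimum has a massless charged lepton or a neutrino flavour that does not oscillate. At dimension eight, almost any set of lepton masses, mixing angles, and Dirac and Majorana phases is reproduced exactly by the unique absolute minimum of a suitable potential. The Dirac phase can also arise spontaneously at this order, while the same effect for quarks needs at least dimension sixteen.

\section{Dynamical Yukawas}

The Lagrangian of the Type I Seesaw with three degenerate RH neutrinos is
\begin{equation}
-\mathcal{L}_Y=\overline{\ell}_L Y_E\,\phi\, E_R+\overline{\ell}_L Y\tilde\phi\, N_R+\frac{M}{2}\overline{N}{}^c_R N_R+\text{h.c.}\,,
\end{equation}
where $Y_E$ and $Y\equiv Y_\nu$ are scalar fields, measured in units of the cut-off $\Lambda_f$. Under $G_f=U(3)_{\ell_L}\times U(3)_{E_R}\times O(3)_N$ they transform as $Y_E\to U_\ell Y_EU_E^\dagger$ and $Y\to U_\ell YO^T$. In the basis of diagonal charged leptons, the light neutrino mass matrix and the PMNS matrix $U$ are given by
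\begin{equation}
m_\nu=\frac{v^2}{M}YY^T=U\hat m_\nu U^T .
\end{equation}
Three Hermitian matrices transform under $U(3)_{\ell_L}$ only,
\begin{equation}
E=Y_EY_E^\dagger\,,\qquad N=YY^\dagger\,,\qquad H=YY^TY^*Y^\dagger\propto m_\nu m_\nu^\dagger\,,
\end{equation}
and two more under $O(3)_N$ only,
\begin{equation}
S=Y^\dagger Y=s+iA\,,\qquad T=Y^\dagger EY\,.
\end{equation}
Here $s$ is real symmetric and $A_{ij}=\epsilon_{ijk}w_k$ with $w$ real, so that $A^2=ww^T-|w|^2$. Unit matrices are left implicit, and $\adj X$ is the adjugate, $X\adj X=\det X$. When $s$ is diagonal, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$ in sums over $k$, and
\begin{equation}
u_k=w_k^2\,,\qquad \Delta_k=s_i-s_j\,.
\end{equation}
CP conjugates the fields: it transposes $S$ and $T$, and reverses $w$.

By the first fundamental theorem for the unitary and orthogonal groups~\cite{Weyl}, the polynomial invariants are generated by $\tr E^k$ and by the traces of products of the matrices $Y^\dagger E^kY$ and their transposes. All have even dimension $d$ in the flavons. Up to $d=6$ the generators are
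\begin{equation}
\begin{aligned}
d=2:&\quad \tr E\,,\ \tr N\,,\\
d=4:&\quad \tr E^2\,,\ \tr EN\,,\ \tr N^2\,,\ \tr H\,,\\
d=6:&\quad \tr E^3\,,\ \tr E^2N\,,\ \tr EN^2\,,\ \tr EH\,,\ \tr N^3\,,\ \tr NH\,.
\end{aligned}
\label{list}
\end{equation}
A potential of dimension $d$ is any real invariant polynomial of degree at most $d$, products of traces included.

The invariants of $S$ alone are those of a symmetric and an antisymmetric tensor. They are generated by~\cite{Spencer}
\begin{equation}
e_1=\tr s\,,\quad e_2=\tr\adj s\,,\quad e_3=\det s\,,\quad n_{p}=w^Ts^pw\ \ (p=0,1,2)\,,\quad J=\det(w,sw,s^2w)\,,
\label{Sinv}
\end{equation}
of degrees $1,2,3$; $2,3,4$; and $6$ in $S$. They determine $S$ up to $O(3)_N$. Only $J=\Delta_1\Delta_2\Delta_3w_1w_2w_3$ is CP-odd, and $J^2$ is a polynomial in the other six. It will be convenient to trade $e_3$ for $D=\det S=\det N=e_3-n_1$.

A field configuration will be called \emph{defective} if $\det Y_E=0$, or if $E$ and $H$ have a common eigenvector. In the first case a charged lepton is massless. In the second, for distinct charged lepton masses, one neutrino flavour does not oscillate and at most one mixing angle survives. Both cases are excluded by data. The defective configurations form a closed set.

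\section{Dimension-six potentials}

\noindent{\bf Result 1.} {\it Let $V$ be a potential of dimension six.
\begin{itemize}
\item[(a)] For all couplings outside a set of measure zero, every local minimum of $V$ is defective.
\item[(b)] For arbitrary couplings, every local minimum that is isolated up to $G_f$ is defective. If the absolute minima form a non-empty compact set, at least one of them is defective.
\end{itemize}}

At the renormalisable level the mixing can be studied with Von Neumann's trace inequality~\cite{AGHMR}. At dimension six several misaligning operators compete, and a different argument is needed. Suppose first that the coefficient of $\tr E^3$ is non-zero. The next three steps prove the following property:
\begin{quote}
$(*)$ A non-defective local minimum lies on a curve along which $V$ is constant, while some invariant with $d\le 6$ takes different values arbitrarily close to that minimum.
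\end{quote}

\step{Reduction of the potential}

Consider a non-defective local minimum. Only deformations that preserve $\tr E$ and $\tr N$ will be used. For these, $V$ is a constant plus a linear combination of the other ten traces in Eq.~(\ref{list}). Define
\begin{equation}
\Sigma=\lambda\,(\mu-E-\beta N)\,,
\label{Sigma}
\end{equation}
whose trace $\tau$ is also fixed. From $3\det X=\tr X^3-\frac32\tr X\tr X^2+\frac12(\tr X)^3$, the coefficients of $\tr E^3$, $\tr E^2N$ and $\tr E^2$ in $-\det\Sigma$ are
\[
\lambda^3/3\,,\qquad \lambda^3\beta\,,\qquad \lambda^3(\mu-\tr E-\beta\tr N)/2\,.
\]
Real constants $\lambda\ne0$, $\beta$ and $\mu$ can therefore be chosen to match the corresponding coefficients in $V$. The remaining terms are at most linear in $E$, and hence
\begin{equation}
V=\tr(\Sigma Q)-\det\Sigma+W\,,\qquad Q=q_1N+q_2N^2+q_3H\,,
\label{reduced}
\end{equation}
with real $q_i$. Here $W$ is a constant plus a linear combination of
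\begin{equation}
\begin{aligned}
\tr N^2&=\tr s^2+2|w|^2\,,&\qquad \tr N^3&=\tr s^3-3\tr sA^2\,,\\
\tr H&=\tr s^2-2|w|^2\,,&\qquad \tr NH&=\tr s^3+\tr sA^2\,.
\end{aligned}
\end{equation}
At fixed diagonal $s$, $W$ is an affine function of the $u_k$.

\step{Charged lepton directions}

As $Y_E$ is invertible, every small traceless Hermitian variation of $\Sigma$ can be realised at fixed $Y$. Stationarity requires, for some real $q$,
\begin{equation}
Z\equiv Q-q=\adj\Sigma\,.
\end{equation}
In a basis where $\Sigma=\diag(\sigma_1,\sigma_2,\sigma_3)$, the variation $\diag(t,-t,0)$ then changes $V$ by exactly $\sigma_3t^2$, and similarly for permutations. Thus all $\sigma_k\geq0$. If one of them vanishes there is a flat straight line in $E$, on which $\tr E^2$ is strictly convex, and $(*)$ holds. We may therefore assume $\Sigma>0$, so that
\begin{equation}
Z>0\,,\qquad \Sigma=\sqrt{\det Z}\;Z^{-1}\,.
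\label{solution}
\end{equation}

By Eqs.~(\ref{Sigma}) and (\ref{solution}), a common eigenvector of $N$ and $H$ would be an eigenvector of $E$ too. Since the minimum is not defective, no such vector exists. This has two consequences.

First, $Y$ is invertible, because $N$ and $H$ both annihilate the kernel of $Y^\dagger$.

Second, $w$ is neither zero nor an eigenvector of $s$. Otherwise there would be a real eigenvector $\chi$ of $s$ with $A\chi=0$. It would be an eigenvector of both $S$ and $S^T$, and from
\begin{equation}
NY=YS\,,\qquad HY=YS^TS\,,
\label{intertwine}
\end{equation}
$Y\chi$ would be an eigenvector of both $N$ and $H$. We can thus choose $s$ diagonal with $s_1\neq s_2$ and $w_1w_2\neq0$.

\step{Neutrino directions}

Keep $s$ and $w_3$ fixed and let $u_{1,2}\to u_{1,2}+t\,\dot u_{1,2}$. For small $t$ of either sign this defines a positive matrix $S(t)$, realised by $Y(t)=YS^{-1/2}S(t)^{1/2}$, with $\tr N$ unchanged. Eq.~(\ref{intertwine}) gives
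\begin{equation}
Y^{-1}QY=q_1s+(q_2+q_3)s^2+\rho\,(ww^T-|w|^2)+iB\,,
\end{equation}
where $\rho=q_3-q_2$ and $B$ is the real matrix
\begin{equation}
B_{ij}=b_{ij}A_{ij}\,,\qquad b_{ij}=q_1+(q_2+q_3)s_i+(q_2-q_3)s_j\,.
\end{equation}
Extend $q$ to an affine function $q(t)$ by keeping $q+\rho|w|^2$ constant, and set $Z(t)=Q(t)-q(t)$. Then
\[
\det Z=\det(\Gamma+\rho\,ww^T+iB)=\det(\Gamma+iB)+\rho\,w^T\adj(\Gamma+iB)\,w\,,
\]
with $\Gamma$ real, diagonal and independent of $t$. Since $Z$ is Hermitian its determinant is real, and the terms odd in $B$ cancel. What remains is
\begin{equation}
\begin{aligned}
\det Z={}&\det\Gamma+\sum_k\left(\rho\,\Gamma_i\Gamma_j-\Gamma_kb_{ij}b_{ji}\right)u_k\\
&-\rho\sum_k\left[b_{ij}b_{ji}\,u_k^2+(b_{ik}b_{kj}+b_{jk}b_{ki})\,u_iu_j\right].
\end{aligned}
\end{equation}
The coefficient of $t^2$ factorises:
\begin{equation}
-\rho\,(b_{23}\dot u_1+b_{13}\dot u_2)(b_{32}\dot u_1+b_{31}\dot u_2)\,.
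\end{equation}
There is consequently a real direction $(\dot u_1,\dot u_2)\neq(0,0)$ along which $\det Z(t)$ is affine in $t$.

Along this direction let the charged lepton flavon follow
\[
\Sigma(t)=p(t)\,Z(t)^{-1}\,,\qquad p(t)=\tau/\tr Z(t)^{-1}>0\,.
\]
This preserves $\tr E$, keeps $E$ positive for small $t$, and passes through the minimum at $t=0$. Eq.~(\ref{reduced}) becomes
\begin{equation}
V(t)=3p-\frac{p^3}{\det Z}+\tau q+W\ \le\ 2\sqrt{\det Z}+\tau q+W\equiv f(t)\,.
\end{equation}
The bound is the maximum over $p>0$, and it is saturated at $t=0$ by Eq.~(\ref{solution}). The function $f$ is concave, because $\det Z$, $q$ and $W$ are affine. It also satisfies $f(t)\geq V(t)\ge V(0)=f(0)$ on both sides of $t=0$. Hence $f$ is constant, and so is $V$. As $s_1\neq s_2$, at least one of $n_0$ and $n_1$ changes linearly with $t$. These invariants have $d=4$ and $d=6$, and $(*)$ follows.

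\step{Generalisation to arbitrary couplings}

Write $V=\sum_a c_a\mathcal{O}_a$, where the $\mathcal O_a$ are all the products of traces with $d\le6$. For a closed ball $\mathcal B$ in field space, $\min_{\mathcal B}V$ is a concave function of the $c_a$, and the values of the $\mathcal O_a$ at any minimiser form a supergradient. A finite concave function is differentiable almost everywhere, and at such points its supergradient is unique~\cite{Rock}. So, for almost all couplings, all the minimisers in $\mathcal B$ share the same values of the $\mathcal O_a$. This holds simultaneously for the countably many balls with rational centre and radius. Every local minimum is an interior minimiser in one of these balls, so the curve in $(*)$ cannot exist. This proves (a).

For (b), let $\mathcal B$ be a compact set such that all the minimisers of $V$ on $\mathcal B$ are interior points. Approximate $V$ by a sequence of potentials to which (a) applies. A subsequence of their minimisers on $\mathcal B$ converges to a minimiser of $V$. Its terms are eventually interior, hence local minima, hence defective. The limit is then defective as well. Taking for $\mathcal B$ a small invariant neighbourhood of an isolated minimum, or a large ball containing all the absolute minima, completes the proof.

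\medskip
With only two degenerate RH neutrinos, $Y^\dagger$ always has a kernel and the neutrino directions are not needed. The same conclusions follow, extending to dimension six the negative result of Refs.~\cite{AGHM,AGHMR} for that model.

\section{Dimension-eight potentials}

A minimum will be called non-degenerate if all the flavons other than the Goldstone bosons of $G_f$ have positive squared mass. The Seesaw scale $M$ is arbitrary and fixed.

\medskip
\noindent{\bf Result 2.} {\it
\begin{itemize}
\item[(a)] For almost all charged lepton masses and matrices $m_\nu$, there is a potential of dimension eight, growing in all field directions, whose absolute minimum is unique up to $G_f$, is non-degenerate, and reproduces these data exactly.
\item[(b)] For almost all lepton masses, mixing angles and Dirac phases $\delta$, there is a CP-invariant potential of dimension eight, growing in all field directions, with exactly two absolute minima up to $G_f$. They are non-degenerate and CP-conjugate, and reproduce these masses and angles with Dirac phase $\pm\delta$.
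\end{itemize}
In both cases the exceptional data, a set of measure zero, can be approached with arbitrary accuracy.}

\medskip
Fixing invariants by adding their squares to the potential is a standard device, but at this order it only reaches the six traces with $d\le4$. The new ingredient is a \emph{matrix} relation of dimension four, $T=P$, with
\begin{equation}
P=\gamma_1+\gamma_2s+\gamma_3s^2+\gamma_4ww^T+\gamma_5[s,A]+i\gamma_6A+i\gamma_7\{s,A\}\,.
\label{P}
\end{equation}
For real $\gamma_a$ this matrix is Hermitian and $O(3)_N$-covariant. The relation consists of nine equations and has only seven coefficients. The two missing parameters will be supplied by the direction of $w$, which drops out of the low-energy observables as $w\to0$.

\subsection{Construction of the potential}
\label{construction}

Any two positive matrices $S$ and $T$ determine the flavons up to $U(3)_{\ell_L}\times U(3)_{E_R}$, through $Y=S^{1/2}$ and $E=S^{-1/2}TS^{-1/2}$. Choose coefficients $\gamma_a$ and a \emph{target} configuration, whose quantities are denoted by a bar, such that
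\begin{equation}
\bar S>0\,,\qquad \bar T=P(\bar S)>0\,,\qquad \bar J\ne0\,.
\label{target}
\end{equation}
The leading part of the potential is
\begin{equation}
V_0=\tr\left[(T-P)^2\right]+\sum_{a=1}^5(I_a-\bar I_a)^2\,,\qquad
I_a=\left\{e_1^2,\ e_2,\ n_0,\ (\tr E)^2,\ \tr\adj E\right\}.
\label{V0}
\end{equation}
It has dimension eight. Since $e_1=\tr N$, it grows as the eighth power of the fields in every direction. Its zero set $\cZ$ is compact and contains the target.

\step{The valley of $V_0$}

Expanding $\det(T+xS)=D\det(E+x)$ and $\det(T+xS^2)=D\det(E+xN)$ in $x$, one finds on $\cZ$
\begin{align}
\tr(P\adj S)&=D\tr E\,,& \tr(S\adj P)&=D\tr\adj E\,,\label{lin}\\
K_1\equiv\det P&=D\det E\,,& K_2\equiv\tr(S^2\adj P)&=D\tr(N\adj E)\,.\label{quad}
\end{align}
On $\cZ$ the values of $e_1$, $e_2$, $n_0$, $\tr E$ and $\tr\adj E$ are fixed. The remaining generators $D$, $n_1$, $n_2$ and $J$ have degrees $3$, $3$, $4$ and $6$ in $S$. The left-hand sides of Eq.~(\ref{lin}) have degree at most five, and so they are affine in $(D,n_1,n_2)$. Assume that
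\begin{quote}
(C1)\quad the $2\times2$ matrix of the coefficients of $n_1$ and $n_2$ in Eq.~(\ref{lin}) is invertible.
\end{quote}
Then $n_1$ and $n_2$ are affine functions of $D$ on $\cZ$. It follows that $D$ fixes $J^2$, and that the pair $(D,J)$ fixes $S$ up to $O(3)_N$.

The invariants $K_a$ have degree at most six. They are at most quadratic in $(D,n_1,n_2)$, plus a multiple of $J$. On $\cZ$ they reduce to
\begin{equation}
K_a=\xi_a+\eta_aJ+\alpha_aD+\alpha'_aD^2\,,
\label{K}
\end{equation}
with constant coefficients. Assume further that
\begin{quote}
(C2)\quad $\xi_1\eta_2-\xi_2\eta_1\neq0$.
\end{quote}
Eqs.~(\ref{quad}) and (\ref{K}) can then be solved for $1$ and $J$. To this end define the dimension-six operators
\begin{equation}
\begin{gathered}
F_1=\det E-\alpha_1-\alpha_1'\det N\,,\qquad F_2=\tr(N\adj E)-\alpha_2-\alpha_2'\det N\,,\\
F_+=\frac{\eta_2F_1-\eta_1F_2}{\xi_1\eta_2-\xi_2\eta_1}\,,\qquad
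F_-=\frac{\xi_1F_2-\xi_2F_1}{\xi_1\eta_2-\xi_2\eta_1}\,.
\end{gathered}
\end{equation}
On $\cZ$ they satisfy $DF_a=\xi_a+\eta_aJ$, and therefore
\begin{equation}
DF_+=1\,,\qquad DF_-=J\,.
\end{equation}
In particular $D>0$ on all of $\cZ$, and $(D,J)$ identifies a single $G_f$ orbit there. Although $F_+$ is a polynomial in the fields, it behaves as $1/D$ along the valley. This provides the curvature that is missing at dimension six.

\step{Minimisation}

The complete potential is
\begin{equation}
V=V_0+\kappa F\,,\qquad F=\det N+\bar D^2F_+-\zeta\bar JF_-\,,\qquad \kappa,\zeta>0\,.
\label{V}
\end{equation}
Since $F$ has dimension six, $V$ still grows in all directions. On the valley,
\begin{equation}
F\big|_{\cZ}=2\bar D+\frac{(D-\bar D)^2}{D}-\zeta\,\frac{\bar JJ}{D}\,.
\end{equation}
For $\zeta=0$ this is minimal at $D=\bar D$, where $J=\pm\bar J$. For $\zeta>0$ a minimiser must have $\bar JJ/D\geq\bar J^2/\bar D$ in order to compete with the target. Hence, as $\zeta\to0$, the minimisers of $F$ on $\cZ$ approach the target orbit.

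Next let $\kappa\to0$ at fixed $\zeta$. The absolute minima of $V$ obey $V_0+\kappa F\le\kappa\min_\cZ F$. They stay bounded, have $F\le\min_\cZ F$ and $V_0\to0$, and thus approach the minimisers of $F$ on $\cZ$. Any neighbourhood of the target orbit therefore contains all the absolute minima of $V$, provided first $\zeta$ and then $\kappa$ are taken small enough.

It remains to check uniqueness and the flavon masses. Since $\bar J\neq0$, the $s_k$ are distinct and the $w_k$ non-zero near the target. The six quantities $(e_1,e_2,n_0,D,n_1,n_2)$, together with the nine components of $T-P$ in the eigenbasis of $s$, are then local coordinates on the 15-dimensional space of orbits. By Eq.~(\ref{lin}) and (C1), $n_1$ and $n_2$ can be traded for $(\tr E)^2$ and $\tr\adj E$. This gives coordinates $(x,D)$, with $x\in\mathbb R^{14}$, in which $V_0=|x|^2$.

At the target $\partial_D^2F=2/\bar D+O(\zeta)$. Fix a convex neighbourhood in which $\partial_D^2F>1/\bar D$ for all small $\zeta$. There the Hessian of $V$ is
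\begin{equation}
\begin{pmatrix}2+O(\kappa)&O(\kappa)\\ O(\kappa)&\kappa\,\partial^2_DF\end{pmatrix},
\end{equation}
which is positive definite for small $\kappa$. Thus $V$ is strictly convex in a neighbourhood that contains all its absolute minima. The absolute minimum is unique, non-degenerate, and as close to the target as desired.

\subsection{Lepton masses and mixings}
\label{matching}

Two points are left: (C1) and (C2) must be satisfiable, and the targets must cover the low-energy parameter space.

\step{The two conditions are generic}

The constants $\xi_a$ are the CP-even parts of $K_a$, evaluated at the solution of Eq.~(\ref{lin}) with $D=0$. Both conditions therefore require that a rational function of $(\gamma_a,e_1,e_2,n_0)$ be non-zero. It suffices to check them at one point, which need not be physical.

Take $P=ww^T+[s,A]$. For diagonal $s$ one has $P_{ij}=w_iw_j+\Delta_kw_k$ and $(\adj P)_{kk}=-2\Delta_kw_1w_2w_3-\Delta_k^2u_k$. Using $\operatorname{Re}\adj S=\adj s-ww^T$ and $\sum_k\Delta_k=\sum_ks_k\Delta_k=0$, one obtains
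\begin{equation}
\begin{aligned}
\tr(P\adj S)&=n_2-e_1n_1+e_2n_0-n_0^2\,,&\quad K_1&=2J+c\,,\\
\tr(S\adj P)&=e_1n_2-(e_1^2-e_2)n_1+3e_3n_0\,,&\quad K_2&=2J-c-\textstyle\sum_k(s_k^2+n_0)\Delta_k^2u_k\,,
\end{aligned}
\end{equation}
where $c=\sum_k(2\Delta_i\Delta_ju_iu_j-\Delta_k^2u_k^2)$. For $(e_1,e_2,n_0)=(0,-1,1)$ the two traces on the left become $n_2-2$ and $2n_1+3D$, so (C1) holds. The solution with $D=0$ is $n_1=0$, $n_2=2$, and corresponds to $s=\diag(1,-1,0)$ and $u=(1,1,-1)$. The negative entry is harmless, as the identities are polynomial. At this point $\xi_1=4$, $\xi_2=-4$ and $\eta_1=\eta_2=2$, which gives $\xi_1\eta_2-\xi_2\eta_1=16$.

For $\bar J\neq0$ the quantities $e_1$, $e_2$ and $n_0$ can be varied independently. Any target obeying Eq.~(\ref{target}) can thus be made to satisfy (C1) and (C2) by an arbitrarily small change of $\gamma_a$ and $\bar S$.

\step{Choice of the target}

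Take any low-energy data with distinct non-zero masses, and let $U$ include the Majorana phases. They are reproduced by $Y=U\sqrt s$, that is by the Casas--Ibarra parametrisation~\cite{CI} with $R=1$. This configuration has
\begin{equation}
S=s=\frac{M}{v^2}\hat m_\nu\,,\qquad T=T_0\equiv\sqrt s\;U^\dagger\diag(y_e^2,y_\mu^2,y_\tau^2)\,U\sqrt s\,.
\end{equation}
Write $(T_0)_{ij}=r_k+ih_k$. After an arbitrarily small change of $T_0$ one may assume
\begin{equation}
h_k\neq0\,,\qquad \Delta_ir_ih_i+\Delta_jr_jh_j\neq0\qquad (k=1,2,3)\,.
\label{generic}
\end{equation}
We look for $w$ and $\gamma_a$ such that $P=T_0$. The diagonal entries can always be matched with $\gamma_1$, $\gamma_2$ and $\gamma_3$. The off-diagonal ones require
\begin{equation}
h_k=\ell_kw_k\,,\qquad r_k=\gamma_4w_iw_j+\gamma_5\Delta_kw_k\,,
\label{offdiag}
\end{equation}
where $\ell_k=\gamma_6+\gamma_7(e_1-s_k)\equiv z_0+z_1s_k$. Setting $w_k=h_k/\ell_k$ solves the first equation. The three vectors $(r_k)$, $(w_iw_j)$ and $(\Delta_kw_k)$ are then linearly dependent if
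\begin{equation}
\sum_k\Delta_kh_k\,\ell_i\ell_j\left(\frac{r_i\ell_j}{h_j}-\frac{r_j\ell_i}{h_i}\right)=0\,.
\end{equation}
This is a homogeneous \emph{cubic} equation in $(z_0,z_1)$, and so it has a non-trivial real solution. At $\ell_k=0$ its left-hand side is a non-zero multiple of $\Delta_ir_ih_i+\Delta_jr_jh_j$. By Eq.~(\ref{generic}), no $\ell_k$ vanishes at the solution, and all the $w_k$ are finite and non-zero. The vectors $(w_iw_j)$ and $(\Delta_kw_k)$ are not parallel: this would require the three numbers $\Delta_kw_k^2$ to be equal, while the $\Delta_k$ do not all have the same sign. Hence $\gamma_4$ and $\gamma_5$ exist and Eq.~(\ref{offdiag}) is solved.

The matrix $P$ is unchanged by the rescaling
\begin{equation}
w\to\epsilon w\,,\qquad \gamma_4\to\gamma_4/\epsilon^2\,,\qquad \gamma_{5,6,7}\to\gamma_{5,6,7}/\epsilon\,.
\end{equation}
For small $\epsilon\ne0$, the pair $\bar S=s+i\epsilon A$, $\bar T=T_0$ therefore satisfies Eq.~(\ref{target}). Its masses and mixings tend to the chosen ones as $\epsilon\to0$. Together with Sect.~\ref{construction}, this shows that the data realised by a unique, non-degenerate absolute minimum form a dense set.

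This set is defined by polynomial equations and inequalities, with quantifiers over the fields and the finitely many couplings. By the Tarski--Seidenberg theorem it is semialgebraic. The complement of a dense semialgebraic set has lower dimension, and hence measure zero~\cite{BCR}. This proves Result 2(a).

\subsection{Spontaneous CP violation}

For $\gamma_5=0$ one has $P(S^T)=P(S)^T$. Then $V_0$ is CP-invariant and $\eta_1=\eta_2=0$. Replace (C2) by $\xi_1\neq0$, and take $F_+=F_1/\xi_1$ and $\zeta=0$ in Eq.~(\ref{V}). The whole potential is now CP-invariant, and the minimisers of $F$ on $\cZ$ are the target and its conjugate. They are distinct orbits because $\bar J\neq0$. The argument of Sect.~\ref{construction} gives exactly one non-degenerate absolute minimum near each of them.

The modified conditions are again generic. Indeed, for $P=ww^T+iA$,
\begin{equation}
\begin{gathered}
\tr(P\adj S)=n_2-(e_1+2)n_1+e_2n_0-n_0^2\,,\\
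\tr(S\adj P)=-n_1-2n_0^2\,,\qquad K_1=-n_0^2\,,
\end{gathered}
\end{equation}
so that (C1) holds and $\xi_1=-n_0^2$.

The target must now solve Eq.~(\ref{offdiag}) with $\gamma_5=0$. If all $r_k\ne0$, take $w_k=1/r_k$ and $\gamma_4=r_1r_2r_3$. The remaining requirement is that $r_kh_k$ be an affine function of $s_k$, namely
\begin{equation}
\sum_k\Delta_kr_kh_k=\frac12\sum_k\Delta_k\operatorname{Im}\left[(T_0)_{ij}^2\right]=0\,.
\label{sumrule}
\end{equation}
The Majorana phases rephase $(T_0)_{ij}$ by $e^{i(\varphi_j-\varphi_i)}$, and the average of Eq.~(\ref{sumrule}) over the $\varphi_i$ is zero. The sum therefore vanishes for some choice of these phases, whatever the masses, the angles and $\delta$.

The solutions of Eq.~(\ref{sumrule}) with all $r_k\neq0$ are dense among all its solutions. If $r\neq0$, one can move $r$ slightly and readjust $h$, and the solutions with $r=0$ are limits of those with $r\neq0$. The rescaling and the final step of Sect.~\ref{matching} then apply unchanged, and Result 2(b) follows.

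\step{Comparison with quarks}

The construction uses the vector $w$, which exists only because the RH neutrino symmetry is orthogonal. For two quark flavons under $U(3)^3$ the situation is different. The invariants are generated by ten CP-even traces and one CP-odd trace, the latter with $d=12$~\cite{JM}. Among the ten, only $I=\tr[(Y_UY_U^\dagger)^2(Y_DY_D^\dagger)^2]$ has $d=8$, the others having $d\le6$. Where the Jarlskog invariant is non-zero, $I$ can be varied in both directions with the other nine fixed. A potential with $d<12$, or a CP-invariant one with $d<16$, is affine along this line and has no isolated CP-violating minimum. The Majorana character of neutrinos thus lowers the order needed for spontaneous CP violation from at least sixteen to eight.

\step{Range of validity}

Both results refer to polynomial, tree-level potentials. Result 1 uses the full $U(3)$ factors, which forbid $\det Y_E$ and $\det Y$. The minima of Result 2, being non-degenerate, are only displaced by sufficiently small corrections, and the overall normalisation of $V$ can be reduced to keep all the couplings perturbative. The 21 Goldstone bosons can be removed by gauging the symmetry, along the lines of Ref.~\cite{GLF}.

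Result 2 is an existence statement and does not explain the observed hierarchies, which are transferred to the couplings. The dimension-eight terms in Eq.~(\ref{V0}) are also as important as the renormalisable ones at the minimum, so there is no conflict with Ref.~\cite{EFN}. Whether an ultraviolet theory can produce such couplings naturally is not addressed here.

\medskip
In summary, the two Yukawa flavons of $U(3)_{\ell_L}\times U(3)_{E_R}\times O(3)_N$ are enough to reproduce all the lepton masses and mixings at the absolute minimum of their potential. No extra field, explicit breaking or quasi-degenerate spectrum is required, and both mass orderings are allowed. Dimension eight is necessary and sufficient for this. At that order, the links among spectrum, angles and Majorana phases found in the renormalisable case are no longer imposed by the symmetry.

\end{document}
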